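# Automorphisms of hyperbolic groups have zero noncommutative entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Any automorphism of a word-hyperbolic group, or of a free group of finite or countable rank, induces an automorphism of the reduced group $C^*$-algebra with zero Brown–Voiculescu entropy. Its Connes–Narnhofer–Thirring entropies and its Brown–Germain dual entropy vanish as well.

For groups hyperbolic relative to virtually abelian subgroups, we bound the entropy sharply in terms of the peripheral subgroups. As an application, we answer a question of Brown and Germain about subgroups of finite index.

**Contents**

Introduction and statement of results
1. Preliminaries
2. A lemma on averaging
3. Exponents
4. A reduction
5. Geometry near the exit point
6. Proof of Theorem 4.1
7. Relatively hyperbolic groups
8. Subgroups of finite index
9. Examples and questions

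## Introduction and statement of results

An automorphism $\alpha$ of a countable group $G$ acts on the reduced $C^*$-algebra $C^*_r(G)$ by $\lambda_g\mapsto\lambda_{\alpha(g)}$. When $G=\mathbf Z^k$ and $\alpha$ is a matrix $M$, this dynamical system is an automorphism of the $k$-torus. Its topological entropy is
$$h(M)=\sum\log\max(1,|\lambda|),$$
the sum being over the eigenvalues of $M$ with multiplicity. Thus the entropy is positive exactly when $\alpha$ grows exponentially.

Voiculescu [Vo] and Brown [Br] extended topological entropy to exact $C^*$-algebras. For an exact group $G$, the definition reads as follows. Given a finite $S\subset G$ and $\varepsilon>0$, let $rcp(S,\varepsilon)$ be the least $N$ for which there are completely positive contractions
$$C^*_r(G)\to M_N(\mathbf C)\to B(\ell^2G)$$
whose composition moves each $\lambda_s$, $s\in S$, by less than $\varepsilon$. For a finite $\omega\subset G$, put
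$$S_n=\omega\cup\alpha(\omega)\cup\dots\cup\alpha^{n-1}(\omega).$$
The *entropy* $ht(\alpha)$ is the supremum, over $\omega$ and $\varepsilon$, of $\limsup\frac1n\log rcp(S_n,\varepsilon)$. It dominates the entropy $h_\varphi(\alpha)$ of Connes, Narnhofer and Thirring [CNT] for every invariant state $\varphi$. It is dominated by the *dual entropy* $ha(\alpha)$ of Brown and Germain [BG].

For free groups, the first computation is due to Størmer [St], who showed that the shift of the basis of $F_\infty$ has zero entropy with respect to the trace. Brown and Choda [BC] and Dykema [Dy] proved that $ht$ vanishes for this shift. The same holds for any permutation of a basis [Dy], and for $ha$ [Ch]. Brown, Dykema and Shlyakhtenko [BDS] proved that the entropy of a free product of two automorphisms is the larger of their entropies.

All these automorphisms preserve a word length or a syllable length. As far as we know, the problem of computing the entropy of a general automorphism has remained open, even for $F_2$. We solve it for all hyperbolic groups.

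**Theorem I.** *Let $G$ be a hyperbolic group, or a free group of countable rank, and let $\alpha\in\operatorname{Aut}(G)$. Then $ht(\alpha)=ha(\alpha)=0$, and $h_\varphi(\alpha)=0$ for every invariant state $\varphi$ on $C^*_r(G)$.*

Torsion is allowed. The proof gives $rcp(S_n,\varepsilon)\le n^{O(\log n)}$.

For instance, let $\alpha(a)=ab$ and $\alpha(b)=a$ in $F_2$. The lengths of the words $a\mapsto ab\mapsto aba\mapsto abaab\mapsto\dots$ are Fibonacci numbers. The usual approximations of $C^*_r(F_2)$ use balls containing these words, so they only give a doubly exponential bound for $rcp(S_n,\varepsilon)$. On the abelianization, $\alpha$ has entropy $\log\frac{1+\sqrt5}2$. On $F_2$ its entropy is zero.

For relatively hyperbolic groups, abelian subgroups do produce entropy, and they determine how large it can be.

**Theorem II.** *Let $G$ be hyperbolic relative to finitely generated virtually abelian subgroups $P_1,\dots,P_p$ of rank at least $2$, with $p\ge1$. Given $\Phi\in\operatorname{Out}(G)$, choose $q\ge1$ and $\beta_i\in\Phi^q$ with $\beta_i(P_i)=P_i$. Let $M_i$ be the matrix of $\beta_i$ on a characteristic free abelian subgroup of finite index in $P_i$. Then*
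$$ht(\alpha)\le ha(\alpha)\le\frac1q\max_i h(M_i)\qquad\text{for all }\alpha\in\Phi,$$
*and some $\beta\in\Phi^q$ satisfies $ht(\beta)=ha(\beta)=\max_i h(M_i)$.*

This applies to limit groups and to free products of finitely generated abelian groups.

Brown and Germain asked whether dual entropy is unchanged by restriction to an invariant normal subgroup of finite index [BG, Question 5.13]. They proved this when the subgroup is finitely generated abelian. Theorem II leads to a negative answer.

**Theorem III.** *There exist a finitely presented exact group $G$, a subgroup $K$ of index $2$, and an inner automorphism $\gamma$ of $G$, such that*
$$ht(\gamma|_K)=ha(\gamma|_K)=0<ht(\gamma)\le ha(\gamma).$$

The main tool is an estimate that involves no automorphism (Corollary 4.2). In a hyperbolic group, any $n$ elements of length at most $2^n$ can be approximated through matrices of size $n^{O(\log n)}$, provided they contain no power with exponent larger than $n$. It applies to $S_n$ because an automorphism, although it multiplies lengths, only adds a constant to exponents (§3).

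To prove the estimate, we assign to each $x\in G$ a marker $c(x)$, with two requirements. The map $c$ must take few values on each large ball for the word metric defined by $S_n$. Also, $x^{-1}c(x)$ must take few values altogether. An averaging lemma (§2) then gives the approximations (§4).

The marker is placed near the point where the geodesic from $x$ to $1$ exits the convex hull of such a ball around $x$. There are two cases (§5).

- If the exit point is near a branch point of the hull, we use the exit point.
- Otherwise it may have exponentially many positions. We then look in a window whose size is comparable to the distance to the previous branch point, and we select a subword belonging to a sparse random set (§6).

This selection is modelled on the synchronizing sets of Kempa and Kociumaka [KK].

Theorems II and III are proved in §7 and §8. Examples in §9 show the limits of the statements.

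## 1. Preliminaries

### 1.a. Ranks and entropies

We write $\#F$ for cardinality and $\|\cdot\|$ for the $\ell^1$-norm. Given a finite $S\subset G$, let $ra_G(S,\varepsilon)$ be the least cardinality of a set $F\subset G$ for which there are probability measures $\mu_x$ on $G$ with
$$\operatorname{supp}\mu_x\subset xF,\qquad\|\mu_x-\mu_{xs}\|\le\varepsilon\qquad(x\in G,\ s\in S).$$
The dual entropy is
$$ha(\alpha)=\sup_{\omega,\varepsilon}\ \limsup_{n\to\infty}\frac1n\log ra_G(S_n,\varepsilon).$$
This agrees with the definition in [BG]: use their Proposition 2.6, with $T(g)(x^{-1})=\mu_x(xg)$.

The rank does not change if we add $1$ and inverses to $S$, and $ra_G(S^k,k\varepsilon)\le ra_G(S,\varepsilon)$. If $S$ lies in a subgroup $H$, then $ra_H(S,\varepsilon)=ra_G(S,\varepsilon)$. Indeed, a family of measures on $H$ may be translated to each left coset, and a family on $G$ may be pushed forward by a left $H$-equivariant retraction $G\to H$.

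We shall use the following results. All groups in the statement are exact.

**Theorem 1.1.**

1. *$h_\varphi(\alpha)\le ht(\alpha)\le ha(\alpha)$* [Dy, Proposition 9], [BG, Proposition 3.3].
2. *$ha$ is a conjugacy invariant, and $ha(\alpha^q)=q\,ha(\alpha)$ for $q\ge1$. Neither $ha$ nor $ht$ increases under restriction to an invariant subgroup* [BG, §5], [Br].
3. *For $M\in GL_k(\mathbf Z)$ acting on $\mathbf Z^k$, one has $ht(M)=ha(M)=h(M)$* [BG, §4].
4. *If $z$ is central in $Q$, conjugation by $z$ has the same dual entropy on $H\rtimes Q$ as on $H$* [BG, Proposition 5.14].

### 1.b. The relative Cayley graph

Until the end of §7, $G$ is finitely generated and hyperbolic relative to $P_1,\dots,P_p$. The case $p=0$ is that of a hyperbolic group, and it suffices for Theorem I. We put $P_0=\{1\}$.

For a finite symmetric generating set $X$, let $\Gamma$ be the Cayley graph with respect to the disjoint union of $X$ and the sets $P_i\setminus\{1\}$. Let $d$ be its metric, $|g|=d(1,g)$, and let $d_X\ge d$ be the word metric for $X$. Gromov products $(x|y)_w$ refer to $d$, and $(x|y)=(x|y)_1$. A *$P_i$-edge* is an edge with label in $P_i$ and both endpoints in the subgroup $P_i$. Let $\tau(h)=\lim|h^k|/k$, and call $h$ *loxodromic* if $\tau(h)>0$.

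**Theorem 1.2** ([Os, Theorems 3.26 and 4.25], [DGO, Proposition 4.28]). *One can choose $X$, an integer $\delta\ge1$, and $\tau_0>0$ so that:*

- (a) *$(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$ for all $w,x,y,z$. Every vertex on a side of a geodesic triangle is at $d_X$-distance less than $\delta$ from a vertex on another side.*
- (b) *For each $l$, only finitely many elements of $P_i$ are joined to $1$ by a path of length at most $l$ with no $P_i$-edge.*
- (c) *$\tau(h)\ge\tau_0$ for all loxodromic $h$.*

The letter $C$ denotes constants depending only on these data. A vertex is *$k$-close* to a path if it is at $d_X$-distance at most $k$ from a vertex of that path. Balls for $d_X$ are finite.

Let $\gamma,\gamma'$ be geodesics from $w$ to $x,x'$, parametrized by arc length, and let $t$ be an integer with $0\le t\le d(w,x)$. Then
$$t\le(x|x')_w-\delta\ \Longrightarrow\ \gamma(t)\text{ is $\delta$-close to }\gamma'\ \Longrightarrow\ t\le(x|x')_w+\delta.\tag{1}$$
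The first implication follows from (a), since $\gamma(t)$ is at distance at least $\delta$ from the third side. The second is the triangle inequality.

### 1.c. Axes

Every loxodromic $h$ has an *axis*: a map $A_h:\mathbf R\to G$ such that
$$hA_h(t)=A_h(t+\tau(h)),\qquad\bigl|d(A_h(s),A_h(t))-|s-t|\bigr|\le C.$$
To construct it, take a $(1,C)$-quasi-geodesic $\ell$ from the repelling point of $h$ to its attracting point. There are numbers $c_k$ with $d(h^k\ell(t),\ell(t+c_k))\le C$ for all $t$. They satisfy $|c_{k+l}-c_k-c_l|\le C$, hence $|c_k-k\tau(h)|\le C$. Set $A_h(t+k\tau(h))=h^k\ell(t)$ for $0\le t<\tau(h)$.

For $x\in G$, let $t_h(x)$ be the parameter of a point of $A_h$ nearest to $x$. The following standard properties of projections (see [CDP]) hold up to an additive error $C$:

- $t_h$ is $1$-Lipschitz;
- $t_h(hx)=t_h(x)+\tau(h)$;
- if $y$ is on a geodesic from $x$ to $z$, then $t_h(y)$ is between $t_h(x)$ and $t_h(z)$.

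We also recall that, for all $h,v\in G$,
$$\tau(h)\ge d(v,h^2v)-d(v,hv)-2\delta\tag{2}$$
(see [CDP, Chapter 9]).

## 2. A lemma on averaging

The following argument is known from the study of property A (compare [Oz2]).

**Lemma 2.1.** *Let $S\subset G$ be finite and symmetric, with $1\in S$, and let $L\ge2$. Let $c$ be a map on $G$ such that $\#c(xS^L)\le N$ for all $x$. There are probability measures $\nu_x$ on $c(xS^L)$ with*
$$\|\nu_x-\nu_{xs}\|\le\frac{4\log N}{L-1}\qquad(x\in G,\ s\in S).$$

*Proof.* Let $\nu_x^k$ be the uniform measure on $U_k(x)=c(xS^k)$. Both $U_k(x)$ and $U_k(xs)$ contain $U_{k-1}(x)$ and are contained in $U_{k+1}(x)$. Therefore
$$\|\nu^k_x-\nu^k_{xs}\|\le2\Bigl(1-\frac{\#U_{k-1}(x)}{\#U_{k+1}(x)}\Bigr)\le2\log\frac{\#U_{k+1}(x)}{\#U_{k-1}(x)}.$$
The sum of the right-hand sides for $1\le k\le L-1$ is at most $4\log N$. Take for $\nu_x$ the mean of these $\nu^k_x$. ∎

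## 3. Exponents

Define the *exponent* of $g\in G$ as
$$E(g)=\sup\Bigl\{\frac{|t_h(xg)-t_h(x)|}{\tau(h)}\ :\ x\in G,\ h\text{ loxodromic}\Bigr\},$$
with $E=0$ if there is no loxodromic element. In a free group this is, up to a bounded error, the largest $k$ such that the reduced word $g$ contains the $k$-th power of a nontrivial cyclically reduced word. We have $E(g)\le(|g|+C)/\tau_0$, and
$$E(g^{-1})=E(g),\qquad E(gg')\le E(g)+E(g').$$

The first lemma is a form of bounded cancellation [Co].

**Lemma 3.1.** *If $\alpha\in\operatorname{Aut}(G)$ is a quasi-isometry for $d$, there is a constant $C_\alpha$ such that $E(\alpha(g))\le E(g)+C_\alpha$ for all $g$.*

*Proof.* In this proof, "bounded" means bounded in terms of $\alpha$. Every loxodromic element has the form $h'=\alpha(h)$ with $h$ loxodromic. The map $\alpha\circ A_h$ is a quasi-geodesic with bounded constants, and
$$\alpha A_h(t+k\tau(h))=h'^{\,k}\,\alpha A_h(t).$$
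So it has the same endpoints as $A_{h'}$, in the same order.

Put $\psi=t_{h'}\circ\alpha\circ A_h$. By stability of quasi-geodesics, $\alpha A_h(t)$ is at bounded distance from $A_{h'}(\psi(t))$, and $\psi$ is non-decreasing up to a bounded error. The displayed identity gives $\psi(t+k\tau(h))=\psi(t)+k\tau(h')$, up to a bounded error which does not depend on $k$.

The projection of $x$ to $A_h$ is a centre of the triangle formed by $x$ and the ends of $A_h$, and quasi-isometries coarsely preserve centres. Hence $t_{h'}(\alpha(x))=\psi(t_h(x))$ up to a bounded error.

Let $k=\lceil E(g)\rceil$. Since $|t_h(xg)-t_h(x)|\le k\tau(h)$, the number $|t_{h'}(\alpha(x)\alpha(g))-t_{h'}(\alpha(x))|$ is at most $k\tau(h')$ plus a bounded error. Divide by $\tau(h')\ge\tau_0$. ∎

Next we show that a word of small exponent cannot contain many overlapping copies of one subword. Let $\Sigma$ be a geodesic segment and $m\ge1$ an integer. An *$m$-chord* of $\Sigma$ is a pair $(u,v)$ of vertices, both $3\delta$-close to $\Sigma$, with $d(u,v)=m$. Its *label* is $u^{-1}v$.

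**Lemma 3.2.** *Let $\gamma$ be a geodesic from $1$ to $g$, and $\Sigma$ a subsegment of length at most $20m$.*

1. *$\Sigma$ has at most $Cm$ $m$-chords.*
2. *At most $C(E(g)+1)$ of them have a given label.*

*Proof.* For a chord $(u,v)$, choose vertices $\gamma(s),\gamma(s')$ of $\Sigma$ within $d_X$-distance $3\delta$ of $u,v$. Then $|s'-s|$ differs from $m$ by at most $6\delta$. So each value of $s$ occurs for at most $C$ chords. This proves the first assertion, and also the second if $m\le12\delta$.

Suppose $m>12\delta$, and consider $N$ chords $(u_i,u_iw)$ with parameters $s_i,s'_i$. Discarding at most half of them, and reversing the others if necessary, we may assume $s'_i>s_i$. Fix a large constant $l_0$. We can keep $N'\ge N/C$ chords whose parameters $s_i$ differ pairwise by at least $l_0$. We may assume $N'>100$. Two of these chords satisfy $s_j=s_i+l$, with
$$l_0\le l\le\frac{20m}{N'-1}\le\frac m5 .$$

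The element $h=u_ju_i^{-1}$ sends the first chord to the second. So it sends $\gamma[s_i,s'_i]$ to a geodesic whose endpoints are within $6\delta$ of those of $\gamma[s_j,s'_j]$. By hyperbolicity,
$$d(h\gamma(t),\gamma(t+l))\le C_0\qquad\text{for }s_i\le t\le s_i+m/2,$$
where $C_0$ depends only on $\delta$. With $v=\gamma(s_i)$, we get $d(v,hv)\le l+C_0$ and $d(v,h^2v)\ge2l-2C_0$. By (2), $\tau(h)\ge l-3C_0-2\delta$.

If $l_0$ was chosen large enough, $h$ is loxodromic and
$$t_h(\gamma(t+l))-t_h(\gamma(t))\ge\tau(h)/2$$
for these values of $t$. Summing over $t=s_i,s_i+l,\dots$, we see that $t_h$ varies by at least $m\tau(h)/4l$ along $\gamma$. Up to an error $C$, its values on $\gamma$ lie between $t_h(1)$ and $t_h(g)$. Thus $m/4l\le E(g)+C$, and
$$N'-1\le20m/l\le80(E(g)+C).\qquad∎$$

## 4. A reduction

Let $V$ be the disjoint union of the $G$-sets $G/P_i$, $0\le i\le p$. It contains $G=G/P_0$, and it equals $G$ when $p=0$. We reduce Theorem I to the following statement, which is proved in §§5–6.

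**Theorem 4.1.** *Let $B\subset G$ be finite and symmetric, with $1\in B$. Let $\Lambda\ge2$ be such that $\#B\le2^\Lambda$, and that $|g|\le2^\Lambda$ and $E(g)\le\Lambda$ for all $g\in B$. There is a map $c:G\to V$ such that:*

1. *$\#c(x_0B)\le C\Lambda^4$ for every $x_0\in G$;*
2. *$x^{-1}c(x)$ takes at most $C\Lambda(\#B)^8$ values as $x$ varies in $G$.*

**Corollary 4.2.** *For each $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. Let $n\ge2$, and let $S\ni1$ be symmetric, with $\#S\le n$, and with $|s|\le2^n$ and $E(s)\le n$ for all $s\in S$. There exist $W\subset V$ with $\#W\le n^{C_\varepsilon\log n}$, and probability measures $\nu_x$ on $xW$, such that $\|\nu_x-\nu_{xs}\|\le\varepsilon$ for $x\in G$ and $s\in S$.*

*In particular, $ra_G(S,\varepsilon)\le n^{C_\varepsilon\log n}$ if $p=0$.*

*Proof.* Theorem 4.1 applies to $B=S^L$ with $\Lambda=Ln$. Take $L=\lceil\kappa\log n\rceil$, where $\kappa=\kappa(\varepsilon)$ is so large that $L\ge2$ and
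$$4\log\bigl(C(Ln)^4\bigr)\le\varepsilon(L-1)$$
for all $n\ge2$. Lemma 2.1 provides the measures $\nu_x$. They are supported on $c(xB)\subset xW$, where $W=B\cdot\{y^{-1}c(y):y\in G\}$. Finally, $\#W\le CLn\cdot n^{9L}$. ∎

*Proof of Theorem I.* By Theorem 1.1 it suffices to show that $ha(\alpha)=0$. We may take $\omega$ symmetric and containing $1$.

Let $G$ be hyperbolic. Then $\alpha$ is bi-Lipschitz. Using Lemma 3.1, we find $C'=C'(\alpha,\omega)$ such that $S_n$ has at most $C'n$ elements, each of length at most $2^{C'n}$ and exponent at most $C'n$. Corollary 4.2 gives $\log ra_G(S_n,\varepsilon)=O(\log^2n)$.

Now let $G$ be free of countable rank. Let $H$ be the subgroup generated by the sets $\alpha^j(\omega)$, $j\in\mathbf Z$. It is free, and $H\rtimes_\alpha\mathbf Z$ is finitely generated. In this situation, a theorem of Linton provides a free group $F_k$ of finite rank, an embedding $\iota:H\to F_k$, and $\theta\in\operatorname{Aut}(F_k)$ with $\theta\iota=\iota\alpha$ ([Li, Theorem 1.2]; see [DHKT] for this formulation). The rank $ra$ does not depend on the ambient group, so the first case applies. ∎

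## 5. Geometry near the exit point

We fix $B$ and $\Lambda$ as in Theorem 4.1. For each $g\in G$ choose a geodesic $\gamma_g$ from $1$ to $g$, and let $[x,y]=x\gamma_{x^{-1}y}$.

### Exit points

Given $x\in G$, choose $z=z(x)\in xB^4$ minimizing $(x|z)$, and put $a=a(x)=(x|z)$. For $y\in xB^2$, define
$$f_x(y)=(x|y)-(z|y).$$
Expanding the Gromov products gives
$$(1|z)_x=|x|-a,\qquad(y|z)_x=|x|-a-f_x(y).\tag{3}$$
In a tree, $f_x(y)$ is the signed distance along $[x,z]$ from the point where $y$ branches off to the point where $1$ branches off.

We have $(x|y)\ge a$, hence $(z|y)\ge a-\delta$. Also $\min\{(x|y),(z|y)\}\le a+\delta$. Writing $f=f_x(y)$, we obtain
$$a+f-\delta\le(x|y)\le a+\max(f,0)+\delta,\qquad(z|y)\ge a-f.\tag{4}$$

Call $x$ *singular* if $|f_x(y)|\le100\delta$ for some $y\in xB^2$, and *regular* otherwise.

To compare nearby points, fix $x_0\in G$ and set
$$U=x_0B,\qquad t_0=\min\{(x_0|w):w\in x_0B^3\}.$$
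For $x\in U$ we have $U\subset xB^2\subset x_0B^3\subset xB^4$. It follows that
$$a(x)\le t_0+\delta,\qquad(x|y)\ge t_0-\delta\quad\text{for }y\in xB^2.\tag{5}$$
Indeed, if $w$ realizes $t_0$, then $(x|x_0)$ and $(x|w)$ are at least $a(x)$, which gives the first inequality. The second holds because $(x_0|x)$ and $(x_0|y)$ are at least $t_0$.

### Singular points

Let $x$ be singular, with $|f_x(y)|\le100\delta$. Let $j\le|x|$ be the largest integer such that $\gamma_x(j)$ is $\delta$-close to $\gamma_{y'}$ for every $y'\in xB^2$. By (1) and (4),
$$a-\delta-1\le j\le(x|y)+\delta\le a+102\delta.\tag{6}$$
If $j<|x|$ and the edge from $\gamma_x(j)$ to $\gamma_x(j+1)$ has its label in $P_i$, define $c(x)=\gamma_x(j)P_i$. Otherwise define $c(x)=\gamma_x(j)$.

**Lemma 5.1.** *The map $c$ takes at most $C$ values on the singular points of $U$. As $x$ varies over all singular points, $x^{-1}c(x)$ takes at most $C(\#B)^8$ values.*

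*Proof.* Let $x\in U$ be singular. By (4) and (5) we have $t_0-102\delta\le a\le t_0+\delta$, so $|j-t_0|\le C$. Since $x_0\in xB^2$, the vertex $\gamma_x(j)$ is $\delta$-close to $\gamma_{x_0}$. This leaves at most $C$ possibilities for $\gamma_x(j)$, hence for $c(x)$.

For the second assertion, note that $x^{-1}c(x)=1$ if $j=|x|$. Otherwise $v=\gamma_x(j+1)$ fails to be $\delta$-close to some $\gamma_{y'}$ with $y'\in xB^2$. It is therefore $\delta$-close to $[x,y']$. By (3) and (6), $d(x,v)$ differs from $(y|z)_x$ by at most $C$. So the triple
$$(x^{-1}y,\ x^{-1}y',\ x^{-1}z)\in B^2\times B^2\times B^4$$
determines $x^{-1}v$ up to $C$ choices. The coset $c(x)$ contains $v$ or one of its $d_X$-neighbours, and the lemma follows. ∎

### Windows

Let $x$ be regular. As $f_x(x)=|x|-a\ge0$, the function $f_x$ takes positive values. Let $b=f_x(y)$ be the least of them, so that $b>100\delta$. The *scale* of $x$ is the power of two $m$ with $b/8<m\le b/4$. Since $b\le(1|z)_x\le d(x,z)$, we have $12\delta<m\le2^\Lambda$.

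Parametrize $\sigma=[x,z]$ from $x$, and let $\theta=\lfloor(y|z)_x\rfloor$. The *window* of $x$ is the segment $\sigma[\theta+m,\theta+3m]$. By (3), its vertices $\sigma(i)$ satisfy
$$a+m\le|x|-i\le a+b-m+1.\tag{7}$$
The translate of the window by $x^{-1}$ depends only on $x^{-1}y\in B^2$, on $x^{-1}z\in B^4$, and on $m$.

**Lemma 5.2.** *Given $x_0$ and $m$, there are two segments with the following properties. Each is a translate of a subsegment, of length at most $20m$, of some $\gamma_g$ with $g\in B^6$. For every regular $x\in U$ of scale $m$, all vertices of the window of $x$ are $3\delta$-close to one and the same of these segments.*

*Proof.* We first find $x_1\in U$ such that every regular $x\in U$ satisfies $f_x(x_0)>0$ or $f_x(x_1)>0$.

If the first inequality always holds, take $x_1=x_0$. Otherwise choose a regular $x_1\in U$ with $f_{x_1}(x_0)<0$. Suppose that a regular $x\in U$ fails both inequalities. By (4), both $(z(x)|x_0)$ and $(z(x)|x_1)$ exceed $a(x)+100\delta$, so $(x_0|x_1)>a(x)+99\delta$. But (4) also gives
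$$(x_0|x_1)\le a(x_1)+\delta\le(x_1|x)+\delta\le a(x)+2\delta,$$
a contradiction.

Now let $x'\in\{x_0,x_1\}$. Choose $z'\in x'B^6$ minimizing $a'=(x'|z')$. Consider a regular $x\in U$ of scale $m$ with $f_x(x')>0$. Then $f_x(x')\ge b$, so $(x|x')\ge a+b-\delta$ by (4). Since $x$ and $z(x)$ lie in $x'B^6$, we also have $a\ge a'-\delta$.

Let $\sigma(i)$ be a vertex of the window of $x$. We apply (1) three times, using (7) and $m>12\delta$.

- Since $i\le(1|z)_x-\delta$, the vertex $\sigma(i)$ is within $d_X$-distance $\delta$ of a vertex $u$ of $\gamma_x$. It satisfies $a+3\delta\le|u|\le a+b-2\delta$.
- Since $|u|\le(x|x')-\delta$, the vertex $u$ is within $d_X$-distance $\delta$ of a vertex $u'$ of $\gamma_{x'}$. It satisfies $a+2\delta\le|u'|\le a+b-\delta$.
- Since $|u'|\ge a'+\delta$, we have $d(x',u')\le(1|z')_{x'}-\delta$. So $u'$ is within $d_X$-distance $\delta$ of a vertex $u''$ of $[x',z']$. It satisfies $a\le|x'|-d(x',u'')\le a+b$.

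By (4) and (5), we have $a\le t_0+\delta$ and $a+b\ge(x|y)-\delta\ge t_0-2\delta$. As $b<8m$, the interval $[a,a+b]$ lies in $[t_0-9m,t_0+9m]$. Thus $u''$ belongs to the part of $[x',z']$ where the distance to $x'$ is within $9m$ of $|x'|-t_0$. This subsegment does not depend on $x$. The two choices of $x'$ give the two segments (if one of these subsegments is empty, replace it by a point). ∎

## 6. Proof of Theorem 4.1

It remains to define $c$ at regular points.

Let $\mathcal S$ be the set of pairs $(\Sigma,m)$, where $m\le2^\Lambda$ is a power of two and $\Sigma$ is a subsegment of length at most $20m$ of some $\gamma_g$ with $g\in B^6$. We have $\#\mathcal S\le2^{C\Lambda}$, so
$$R:=\log(3\,\#\mathcal S)\le C\Lambda .$$
Elements of $B^6$ have exponent at most $6\Lambda$. By Lemma 3.2, there are a constant $C_1$ and a number $1\le T\le C\Lambda$ such that, for $(\Sigma,m)\in\mathcal S$, the segment $\Sigma$ has at most $C_1m$ $m$-chords, and no label occurs more than $T$ times among them.

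**Lemma 6.1.** *One can mark elements of $G$ so that, for all $(\Sigma,m)\in\mathcal S$:*

1. *if $\Sigma$ has length $2m$, one of the chords $(\Sigma(i),\Sigma(i+m))$, $0\le i\le m$, has a marked label;*
2. *at most $C\Lambda^3$ $m$-chords of $\Sigma$ have a marked label.*

*Proof.* Mark elements independently, an element of length $m\ge1$ being marked with probability $q_m=\min(1,TR/m)$.

Fix $(\Sigma,m)$. The chords in the first condition have at least $m/T$ distinct labels. So this condition fails with probability at most $(1-q_m)^{m/T}\le e^{-R}$.

Let $Z$ be the number of distinct marked labels of $m$-chords of $\Sigma$. The expectation of $e^Z$ is at most $(1+2q_m)^{C_1m}\le e^{2C_1TR}$. So $Z\ge(2C_1T+1)R$ with probability at most $e^{-R}$. Outside this event, at most $T(2C_1T+1)R\le C\Lambda^3$ chords have a marked label.

The total probability of failure is at most $2e^{-R}\#\mathcal S<1$. ∎

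Fix such a marking. Labels are invariant under left translation, so both conditions also hold for translates of the segments $\Sigma$.

For $x$ regular of scale $m$, define $c(x)=\sigma(i)$, where $i\in[\theta+m,\theta+2m]$ is the least integer such that $\sigma(i)^{-1}\sigma(i+m)$ is marked. It exists by the first condition of Lemma 6.1.

The element $x^{-1}c(x)$ depends only on the translate of the window by $x^{-1}$. So it takes at most $(\Lambda+1)(\#B)^6$ values. Together with Lemma 5.1, this proves assertion (2) of Theorem 4.1.

If $x\in x_0B$ is regular of scale $m$, then $c(x)$ is the origin of an $m$-chord, with marked label, of one of the two segments of Lemma 5.2. There are at most $2C\Lambda^3$ such chords, and at most $\Lambda+1$ scales. Together with Lemma 5.1, this proves assertion (1). ∎

This completes the proof of Theorem I.

## 7. Relatively hyperbolic groups

### Projections

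Choose a $d$-shortest element $\bar g$ in each coset $P_ig$, and write $g=\pi_i(g)\bar g$. The map $\pi_i:G\to P_i$ is left $P_i$-equivariant, and $\pi_i(g)$ is a point of $P_i$ nearest to $g$. In particular, a geodesic from $g$ to $\pi_i(g)$ has no $P_i$-edge. Define
$$\Theta_i(g)=\{\pi_i(x)^{-1}\pi_i(xg):x\in G\},\qquad\Theta_i(S)=\bigcup_{s\in S}\Theta_i(s).$$

**Lemma 7.1.**

1. *Each $\Theta_i(g)$ is finite.*
2. *Let $\alpha$ preserve the conjugacy class of each $P_j$. Let $\beta$ lie in the outer class of $\alpha$, with $\beta(P_i)=P_i$. Then $\alpha$ is bi-Lipschitz for $d$, and there is a finite $J\subset P_i$ such that $\Theta_i(\alpha(g))\subset J\,\beta(\Theta_i(g))\,J^{-1}$ for all $g$.*

*Proof.* We drop the index $i$. Consider two quasi-geodesic edge paths with the same origin and no $P$-edge, ending at $u,u'\in P$. We claim that $u^{-1}u'$ lies in a finite set depending only on the quasi-geodesy constants.

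Since $d(u,u')\le1$, the vertex sets of the paths are at Hausdorff distance at most some integer $H$ depending only on these constants. If the first path has a vertex at distance $H+2$ from $u$, join this vertex to the second path by a path of length at most $H$. This connecting path stays at distance at least $2$ from $u$, so it avoids $P$. If there is no such vertex, both paths have bounded length. In either case $u$ is joined to $u'$ by a path of bounded length with no $P$-edge. The claim follows from Theorem 1.2(b).

For $s\in X$, apply the claim to a geodesic from $x$ to $\pi(x)$, and to the edge from $x$ to $xs$ followed by a geodesic to $\pi(xs)$. This shows that $\Theta(s)$ is finite. The first assertion follows, since $\Theta(gg')\subset\Theta(g)\Theta(g')$.

Write $\beta(P_j)=w_jP_jw_j^{-1}$, with $w_i=1$. Extend $\beta$ to edges as follows. An edge labelled in $X$ goes to a path labelled in $X$. An edge labelled in $P_j$ goes to an edge labelled in $P_j$, preceded and followed by fixed words in $X$ for $w_j$ and $w_j^{-1}$. Thus $\beta$ is Lipschitz. The same applies to $\beta^{-1}$, $\alpha$ and $\alpha^{-1}$.

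Only the image of a $P$-edge can contain a $P$-edge. Apply the claim to the image of a geodesic from $y$ to $\pi(y)$, and to a geodesic from $\beta(y)$ to $\pi(\beta(y))$. We find that $\pi(\beta(y))^{-1}\beta(\pi(y))$ takes finitely many values.

Write $\alpha(g)=w\beta(g)w^{-1}$. Since $\Theta(w)$ is finite, so is
$$J=\{\pi(\beta(y)w^{-1})^{-1}\beta(\pi(y)):y\in G\}.$$
Any $x\in G$ may be written $x=\beta(y)w^{-1}$, and then $x\alpha(g)=\beta(yg)w^{-1}$. Hence
$$\pi(x)^{-1}\pi(x\alpha(g))\in J\,\beta\bigl(\pi(y)^{-1}\pi(yg)\bigr)\,J^{-1}.\qquad∎$$

We now lift the measures of Corollary 4.2 from $V$ to $G$, as in [Oz1].

**Proposition 7.2.** *For $S$ and $n$ as in Corollary 4.2,*
$$ra_G(S,2\varepsilon)\le n^{C_\varepsilon\log n}\max_{0\le i\le p}ra_{P_i}(\Theta_i(S),\varepsilon).$$

*Proof.* Let $F_i$ and $(\mu^i_u)_{u\in P_i}$ realize the ranks on the right. For $Q\in G/P_i$, choose $g_Q\in Q$ and put
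$$\pi_Q(x)=g_Q\,\pi_i(g_Q^{-1}x),\qquad\mu^Q_x=g_Q\cdot\mu^i_{\pi_i(g_Q^{-1}x)}.$$
Then $\|\mu^Q_x-\mu^Q_{xs}\|\le\varepsilon$ for $s\in S$. The map $\pi_Q$ does not depend on $g_Q$. So $\mu^Q_x$ is supported on $\pi_Q(x)F_i=x\,\pi_{x^{-1}Q}(1)F_i$.

With $\nu_x$ and $W$ as in Corollary 4.2, let $\mu_x=\sum_Q\nu_x(Q)\mu^Q_x$. Then $\|\mu_x-\mu_{xs}\|\le2\varepsilon$. The support of $\mu_x$ lies in $xF$, where $F$ is the union of the sets $\pi_Q(1)F_i$ for $Q\in W\cap G/P_i$, $0\le i\le p$. ∎

### Proof of Theorem II

The conjugates of the $P_i$ are the maximal virtually abelian subgroups of rank at least $2$. So automorphisms permute them, and $q$ and the $\beta_i$ exist. By Theorem 1.1 we have $ha(\beta_i)\ge ht(\beta_i)\ge h(M_i)$. It therefore suffices to prove $ha(\alpha)\le\max_ih(M_i)$ for all $\alpha\in\Phi^q$.

By Lemmas 7.1 and 3.1, Proposition 7.2 applies to $S_n$, with $n$ replaced by a constant multiple of $n$. So we must bound $ra_{P_i}(\Theta_i(S_n),\varepsilon)$.

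Fix $i\ge1$ and drop it from the notation. Let $A\cong\mathbf Z^k$ be the chosen subgroup of $P$, written additively, and let $R$ be a transversal, so that $P=AR$. Choose a finite symmetric set $D\subset A$ with the following properties. It contains $0$ and is invariant under conjugation by $P$. Its convex hull contains the cube $[-\frac12,\frac12]^k$. Finally,
$$\Theta(\omega)\ \cup\ J\beta(R)J^{-1}\ \cup\ RR\ \subset\ DR .$$

The sets $Z_j=D+MD+\dots+M^jD$ increase with $j$ and are invariant under conjugation by $P$. Since
$$J\beta(Z_jR)J^{-1}=\beta(Z_j)\,J\beta(R)J^{-1}\subset Z_{j+1}R,$$
Lemma 7.1 gives $\Theta(S_n)\subset Z_nR$ by induction.

Let $Y\subset\mathbf R^k$ be the convex hull of $Z_n$. It is symmetric and contains the cube. Hence, for $t\ge1$,
$$(t-1)^k\operatorname{vol}Y\le\#(A\cap tY)\le(t+1)^k\operatorname{vol}Y .$$
Let $F=(A\cap tY)R$, with $t>3$. Left multiplication by $u\in Z_nR$ permutes the cosets of $A$. It sends $(A\cap tY)r$ to a set of the form $(v+(A\cap tY))r'$ with $v\in2Y$. So $uF\cap F$ contains $(A\cap(t-2)Y)R$.

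For $t$ large in terms of $k$ and $\varepsilon$ only, the uniform measures on the sets $xF$, $x\in P$, therefore show that
$$ra_P(\Theta(S_n),\varepsilon)\le\#R\,(t+1)^k\operatorname{vol}Y .$$
In a real Jordan basis for $M$, a coordinate belonging to an eigenvalue $\lambda$ is $O(n^k\max(1,|\lambda|)^n)$ on $Y$. Thus $\operatorname{vol}Y=O(n^{k^2}e^{nh(M)})$, and the theorem follows. ∎

## 8. Subgroups of finite index

We now prove Theorem III.

Let $A=\mathbf Z^2$, and choose $M\in SL_2(\mathbf Z)$ with $h(M)>0$. Let $H$ be the free product of copies $A_j$ of $A$, $j\in\mathbf Z$. Let $\mathbf Z^2=\langle x,y\rangle$ act on $H$, with $x$ shifting the factors and $y$ acting by $M$ on each of them. The group
$$N=H\rtimes\mathbf Z^2=\langle A,x,y\mid xy=yx,\ yay^{-1}=M(a)\ \text{for }a\in A\rangle$$
is finitely presented. It is exact, since exactness passes to free products and extensions.

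The shift of $H$ is the restriction of an inner automorphism of $H\rtimes\langle x\rangle=A*\langle x\rangle$. By Theorem II it has zero dual entropy. The action of $xy$ on $H$ is conjugate to the shift, by the automorphism acting as $M^j$ on $A_j$. By Theorem 1.1(4), the conjugations by $x$ and by $xy$ both have zero dual entropy on $N$.

Let $K=N\times N$ and $G=K\rtimes\langle v\rangle$, where the involution $v$ exchanges the factors. Let $\gamma$ be conjugation by $(xy,x)$. Taking products of measures shows that $ha(\gamma|_K)=0$.

On the other hand,
$$\gamma^j(v)\,v=(y^j,y^{-j}).$$
Identify $A$ with $A_0\times\{1\}$. Given a finite $\omega_0\subset A$, take $\omega=\omega_0\cup\{1,v\}$, and form $S_n$ using $\gamma$. For $a\in\omega_0$ and $j<n$,
$$M^j(a)=\gamma^j(v)\,v\,a\,v\,\gamma^j(v)\in S_n^5 .$$

Let $\Psi:C^*_r(G)\to B(\ell^2G)$ be a completely positive contraction moving each $\lambda_s$, $s\in S_n$, by less than $\varepsilon$. Write $\Psi=W^*\rho(\cdot)W$, with $\rho$ a unital representation and $\|W\|\le1$. For $s\in S_n$, the operator $\Delta=\rho(\lambda_s)W-W\lambda_s$ satisfies
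$$\Delta^*\Delta\le2-2\operatorname{Re}\bigl(\lambda_s^*\Psi(\lambda_s)\bigr)\le2\varepsilon .$$
Also $\|W^*W-1\|<\varepsilon$. Hence $\Psi$ moves each $\lambda_g$, $g\in S_n^5$, by less than $\varepsilon'=\varepsilon+5\sqrt{2\varepsilon}$. We obtain
$$rcp(S_n,\varepsilon)\ge rcp\bigl(\omega_0\cup M(\omega_0)\cup\dots\cup M^{n-1}(\omega_0),\ \varepsilon'\bigr).$$
The entropy of $M$ may be computed in any faithful representation of $C^*_r(A)$ [Br], in particular on $\ell^2G$. So $ht(\gamma)\ge ht(M)=h(M)>0$. ∎

## 9. Examples and questions

### Examples

The bound on exponents cannot be removed from Corollary 4.2. Consider $S=\{1,2,\dots,2^{n-1}\}\subset\mathbf Z$. Averaging with an invariant mean, we get a probability measure $\mu$, supported on at most $ra(S,\varepsilon)$ points, which each element of $S$ moves by at most $\varepsilon$. Under $\mu$, each of the $n$ lowest binary digits has conditional Shannon entropy at least $(1-\varepsilon/2)\log2$ given the digits below it. Hence $ra(S,\varepsilon)\ge2^{(1-\varepsilon/2)n}$. In particular, Theorem I fails for the dual entropy of the endomorphism $a\mapsto a^2$, $b\mapsto b$ of $F_2$.

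The second inequality of Theorem II may be strict. With the notation of §8, the conjugations by $y$ and by $xy$ restrict to automorphisms of $A*\langle x\rangle$ in the same outer class. The first has entropy $h(M)$, and the second has entropy zero.

### Questions

In the last example, the first automorphism preserves $A$, while no positive power of the second preserves a conjugate of $A$. For $G$ as in Theorem II, is $ht(\alpha)$ always the supremum of $\frac1q h(\alpha^q|_A)$, over all $q\ge1$ and all free abelian subgroups $A$ with $\alpha^q(A)=A$?

For permutations of a free basis, $rcp(S_n,\varepsilon)$ grows at most polynomially [Dy]. Is this true for every automorphism of a hyperbolic group?

Do inner automorphisms have zero entropy in mapping class groups, in $\operatorname{Out}(F_k)$, and in cocompact lattices of $SL_3(\mathbf R)$?
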